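\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Wi}{\widetilde}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[A criterion for macroscopic dimension]{On the homological criterion for macroscopic dimension: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55M10; Secondary 53C23, 57N65}

\begin{abstract}
Dranishnikov characterized homologically the closed oriented $n$-manifolds with $\dim_{mc}\Wi M<n$. We give a short proof of his theorem, in which the hard implication comes from one explicit flow on the dual graph and the Hurewicz theorem. We also recover the inequality $\dim_{mc}\Wi M<\dim_{MC}\Wi M=n$ for rationally essential manifolds whose fundamental group $\pi$ is a geometrically finite amenable duality group with $cd(\pi)>n$. When $cd(\pi)=n+1$, this application, like its original proof, needs the dualizing module to be free abelian.
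\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

Macroscopic dimension comes from Gromov's work on positive scalar curvature~\cite{Gr2}. It is the dimension that a space appears to have when sets below some fixed size are regarded as points.

\begin{defin}[\cite{Gr2}]
A metric space $X$ satisfies $\dim_{mc}X\le k$ if some continuous map from $X$ to a $k$-dimensional simplicial complex has fibers of uniformly bounded diameter.
\end{defin}

Let $M$ be a closed oriented $n$-manifold with fundamental group $\pi$. Let $f:M\to B\pi$ classify the universal covering $\Wi M$, which carries a metric lifted from $M$. Gromov conjectured that positive scalar curvature forces $\dim_{mc}\Wi M\le n-2$; a proof for $n\ge4$ is announced in~\cite{OA}. Our subject is the weaker inequality $\dim_{mc}\Wi M<n$. When it holds, $M$ is called {\em md-small}.

If $f_*[M]=0$ in $H_n(B\pi;\Z)$, then $f$ compresses into the $(n-1)$-skeleton by a theorem of Babenko~\cite{Ba}, and so $M$ is md-small. Gromov expected that an md-small manifold is never {\em rationally essential}, that is, never has $f_*[M]\neq0$ in $H_n(B\pi;\Q)$. Dranishnikov~\cite{Dr1} disproved this with the help of a Lipschitz variant of the dimension. We use that variant in the form given in~\cite[Proposition 2.5]{Dr3}.

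\begin{defin}
A metric space $X$ satisfies $\dim_{MC}X\le k$ if it has a uniformly bounded open cover of order at most $k+1$ with a positive Lebesgue number.
\end{defin}

In terms of maps, this asks for a Lipschitz map to a $k$-dimensional complex under which the preimages of the open stars of vertices are uniformly bounded. One always has
$$\dim_{mc}\Wi M\le\dim_{MC}\Wi M\le n.$$

The main theorem of~\cite{Dr3} says that $M$ is md-small exactly when the fundamental class of $\Wi M$ maps to zero in $H_n^{lf}(E\pi;\Z)$, and it gives two further equivalent conditions. It was applied there to separate the two dimensions, and later by Marcinkowski~\cite{Ma} to find rationally inessential manifolds that are not md-small. The difficulty is to produce a map with bounded fibers from the vanishing of a homology class. For this purpose~\cite{Dr3} develops coarsely equivariant (co)homology with twisted coefficients, Poincar\'e duality for it, and an obstruction theory for coarsely Lipschitz extensions, and then invokes the universality of the Berstein--Schwarz class. The shortest proof known to us, in~\cite[\S\S2--3]{Dr4}, drops the last ingredient and keeps the other three.

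In this paper we construct the map without any of them. Suppose that the fundamental cycle of $\Wi M$ bounds a chain made of simplices $\rho$ of bounded diameter. For each facet $\tau$ of each $\rho$, we carry the cycle $\partial\tau$ along the dual graph of $\Wi M$, from near $\tau$ to near $\rho$. Since $\partial\partial\rho=0$, nothing accumulates at $\rho$, and the net outflow from each $n$-simplex $\sigma$ of $\Wi M$ is $\partial\sigma$. Subtracting this flow from the $(n-1)$-simplices makes $\partial\sigma$ null-homologous, hence null-homotopic, in the $(n-1)$-skeleton of the simplex spanned by the nearby vertices.

This argument occupies \S4. The converse is proved in \S2, and \S3 only translates the conditions of~\cite{Dr3} into this language. The full criterion is Theorem~\ref{main}, and the application is Theorem~\ref{appl}. The application has one limitation. For $cd(\pi)=n+1$ we assume that the dualizing module is free abelian. The proof in~\cite{Dr3} uses this too, although the statement there omits it; see the remark in \S6.

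Several ingredients are borrowed. The reformulation by coarse homology is in~\cite[Theorem 4.2]{Dr4}. The filling in \S2 is a simplicial version of Gromov's bound for the filling radius by the Urysohn width~\cite[Appendix 1]{Gr1}. Cancelling along paths goes back to Hopf's degree theorem, and correcting a map on the $(n-1)$-cells is the classical difference construction, used also in~\cite{Dr3,Dr4}. The coefficient module in \S3 is modeled on an observation of Marcinkowski about bounded functions, recorded in~\cite[\S6]{Dr3}. What we add is the explicit flow~\eqref{flow}, together with a target whose local pieces are so highly connected that control is automatic.

\section{Fillings of md-small manifolds}

Throughout, $M$ is connected and $n\ge1$. As in~\cite{Dr3}, $M$ carries a PL triangulation, so all smooth manifolds are included. We write $X=\Wi M$, and lift to $X$ the triangulation and a geodesic metric. Closed balls in $X$ are compact. Let $V$ be the vertex set of $X$, and let $\epsilon$ bound the diameters of its simplices.

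Let $\Delta$ be the complex whose simplices are all the nonempty finite subsets of $V$. It contains $X$. The diameter of a simplex of $\Delta$ means the diameter in $X$ of its vertex set. A {\em controlled chain} is a possibly infinite integral combination of oriented $k$-simplices of $\Delta$ of uniformly bounded diameter. Each vertex lies in only finitely many of these simplices, so the boundary is defined. The resulting homology is Roe's coarse homology~\cite{Ro}.

Let $z$ be the sum of the positively oriented $n$-simplices of $X$. A {\em filling} is a controlled $(n+1)$-chain $c$ with $\partial c=z$.

We begin with the standard passage from maps to covers, allowing for maps that are not proper.

\begin{prop}\label{cover}
If $\dim_{mc}X<n$, then $X$ has a uniformly bounded open cover of order at most $n$.
\end{prop}
\begin{proof}
Let $g:X\to K$ have fibers of diameter at most $b$, with $\dim K<n$. Let $q:X\to Y$ be the quotient map that collapses each fiber. If $F\subset X$ is closed, so is $g^{-1}g(F)$: its intersection with a closed ball $B$ is $B\cap g^{-1}g(F\cap B')$, where $B'$ is the concentric ball of radius larger by $b$. Thus $q$ is closed with compact fibers, and $Y$ is metrizable~\cite[4.4.15]{En}. The images of closed balls in $Y$ are compact and embed in $K$, so $\dim Y<n$ by the countable sum theorem~\cite[7.2.1]{En}.

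Since $q$ is closed, each point of $Y$ has an open neighborhood whose preimage has diameter at most $b+1$. Refine these neighborhoods to an open cover of order at most $n$, and pull it back.
\end{proof}

\begin{prop}\label{fill}
If $X$ has a uniformly bounded open cover $\mathcal U$ of order at most $n$, then a filling exists. If $\mathcal U$ has a positive Lebesgue number, then there is a filling with bounded coefficients.
\end{prop}
\begin{proof}
Take a subdivision $X'$ of $X$ in which the star of each vertex $w$ lies in some $U_w\in\mathcal U$~\cite[\S16]{Mu}. If the Lebesgue number is positive, take an iterated barycentric subdivision. Let $z'$ be the fundamental cycle of $X'$.

For each nonempty $U\in\mathcal U$ pick $v_U\in V$ within $\epsilon$ of $U$, and put $\lambda w=v_{U_w}$. Let $\mu w$ be a vertex of the smallest simplex of $X$ containing $w$. The simplicial maps $\lambda,\mu:X'\to\Delta$ move vertices a bounded distance. Since $\mu$ is a simplicial approximation to the identity, $\mu_\#z'=z$. The barycenter of an $n$-simplex of $X'$ lies in $U_w$ for each of its $n+1$ vertices $w$, so two of these sets coincide. Hence $\lambda_\#z'=0$.

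Order the vertices of $X'$. The prism operator
$$P[w_0,\dots,w_k]=\sum_i(-1)^i[\lambda w_0,\dots,\lambda w_i,\mu w_i,\dots,\mu w_k]$$
satisfies $\partial P+P\partial=\mu_\#-\lambda_\#$. A given simplex of $\Delta$ can arise only from the finitely many simplices of $X'$ within a fixed distance of it. So $c=Pz'$ is a controlled chain, and $\partial c=z$. For an iterated barycentric subdivision the number of those simplices is uniformly bounded, and so are the coefficients of $c$.
\end{proof}

\section{Coarsely equivariant classes}

We recall the groups in which the conditions of~\cite{Dr3} are stated. The homology $H_*^{lf}(E\pi;\Z)$ is computed from the infinite cellular chains on $E\pi$ that lie over finite subcomplexes of $B\pi$. For finite $B\pi$ this is no restriction. In general it is the direct limit convention of~\cite[\S3]{Dr3}. It cannot be dropped, because $E\pi\times[0,\infty)$ has no locally finite homology in the unrestricted sense. Sending a cell to the sum of its lifts defines
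$$ec_*^\pi:H_*(B\pi;\Z)\to H_*^{lf}(E\pi;\Z).$$
For a lift $\Wi f:\Wi M\to E\pi$ of a cellular classifying map, the definitions give
\begin{equation}\label{transfer}
\Wi f_*[\Wi M]=ec_*^\pi f_*[M].
\end{equation}

Let $A$ be the $\pi$-module of all functions $\pi\to\Z$. If $F$ is a free $\Z\pi$-module with a chosen basis, then $x\otimes a\mapsto\sum_\gamma a(\gamma^{-1})\gamma x$ identifies $F\otimes_\pi A$ with the group of infinite integral combinations of the translates of finitely many basis elements. Hence $H_*^{lf}(E\pi;\Z)=H_*(\pi;A)$, and $ec^\pi_*$ is induced by the inclusion $\Z\subset A$ of the constants.

\begin{prop}\label{rips}
A filling exists if and only if $ec_*^\pi f_*[M]=0$.
\end{prop}
\begin{proof}
The ordered chain complex $O_k=\Z[V^{k+1}]$ of $\Delta$ is a free resolution of $\Z$ over $\Z\pi$, as is $C_*(E\pi)$. A set of tuples lies in finitely many orbits exactly when their diameters are bounded. So $O_*\otimes_\pi A$ is the complex of ordered controlled chains, and it computes $H_*(\pi;A)$.

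Ordering the vertices of $M$ gives an equivariant chain map $C_*(X)\to O_*$. By the comparison theorem for resolutions~\cite[I.7]{Br}, it corresponds to $\Wi f_\#$ up to equivariant chain homotopy. Thus the ordered version of $z$ represents $ec_*^\pi f_*[M]$. Finally, the usual equivalences between ordered and oriented chains, and the homotopies between their composites and the identity, send each simplex to a chain on its own vertices~\cite[\S13]{Mu}. They therefore extend to controlled chains.
\end{proof}

Let $L$ be a $\pi$-module. A cochain $\phi:C_k(X)\to L$ is {\em coarsely equivariant} if, for each chain $x$, the elements $\gamma^{-1}\phi(\gamma x)$, $\gamma\in\pi$, lie in a finitely generated subgroup. Such cochains define $H^*_{ce}(\Wi M;L)$, and the inclusion of the equivariant cochains defines $ec_M^*:H^*(M;L)\to H^*_{ce}(\Wi M;L)$. The Berstein--Schwarz class $\beta\in H^1(\pi;I)$ is the class of the augmentation sequence
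\begin{equation}\label{aug}
0\to I\to\Z\pi\to\Z\to0.
\end{equation}

The next proposition serves only to include the fourth condition of Theorem~\ref{main}. Its proof is ordinary dimension shifting, as in~\cite[\S4]{Dr1}.

\begin{prop}\label{beta}
One has $ec_M^*f^*(\beta^n)=0$ if and only if $ec_*^\pi f_*[M]=0$.
\end{prop}
\begin{proof}
The group $A\otimes L$ consists of the functions $\pi\to L$ with values in a finitely generated subgroup. This is clear for finitely generated $L$, and follows in general by taking direct limits. So the formula $\Phi(x)(\gamma)=\gamma\phi(\gamma^{-1}x)$ identifies the coarsely equivariant cochains $\phi$ with the equivariant cochains $\Phi:C_k(X)\to A\otimes L$, for the diagonal action. Thus $H^*_{ce}(\Wi M;L)=H^*(M;A\otimes L)$, and $ec^*_M$ is induced by $\Z\subset A$.

Take $L=I^{\otimes n}$. Ordinary Poincar\'e duality
$$H^n(M;A\otimes L)\cong H_0(M;A\otimes L)=H_0(\pi;A\otimes L)$$
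sends $ec_M^*f^*(\beta^n)$ to $(ec_*^\pi f_*[M])\cap\beta^n$. For any module $N$, the map $\cap\,\beta:H_k(\pi;N)\to H_{k-1}(\pi;N\otimes I)$ is, up to sign, the connecting homomorphism of~\eqref{aug} tensored with $N$~\cite[V.3]{Br}. It is injective for $k\ge1$, since $N\otimes\Z\pi$ is an induced module. Hence $\cap\,\beta^n$ is injective on $H_n(\pi;A)$.
\end{proof}

\section{From a filling to the inequality $\dim_{mc}\Wi M<n$}

We recall that the dual graph of $X$ has the $n$-simplices as vertices and the $(n-1)$-simplices as edges. The $n$-simplices containing a given point span a connected subgraph. Hence so do the $n$-simplices meeting a given path in $X$.

Orient all simplices of $\Delta$, the $n$-simplices of $X$ positively, and write $[\rho:\tau]$ for the coefficient of $\tau$ in $\partial\rho$. An $(n-1)$-simplex $e$ of $X$ lies in exactly two $n$-simplices $\sigma_\pm$ of $X$, with $[\sigma_\pm:e]=\pm1$. For a path $p$ in the dual graph, let $p\cdot e$ be the number of its steps from $\sigma_+$ to $\sigma_-$ minus the number of its steps from $\sigma_-$ to $\sigma_+$, and extend this linearly in $e$. Then $p\cdot\partial\sigma$ counts exits from $\sigma$ minus entries. So for a path from $\sigma'$ to $\sigma''$,
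\begin{equation}\label{path}
p\cdot\partial\sigma=\delta_{\sigma\sigma'}-\delta_{\sigma\sigma''}.
\end{equation}

\begin{thm}\label{key}
Let $n\ge3$, and let $c=\sum c_\rho\rho$ be a filling by simplices of diameter at most $r$. Then there is a continuous map $g:X\to\Delta^{(n-1)}$ whose fibers have diameter at most $4r+4\epsilon$.
\end{thm}
\begin{proof}
Put $R=2r+\epsilon$. For a simplex $s$ of $X$, let $K(s)$ be the $(n-1)$-skeleton of the finite simplex of $\Delta$ spanned by the vertices at distance at most $R$ from $s$. Note that $K(s)\subset K(s')$ when $s\subset s'$.

{\em The flow.} For each simplex $\tau$ of $\Delta$ choose an $n$-simplex $\bar\tau$ of $X$ that shares a vertex with $\tau$, taking $\bar\tau=\tau$ when $\tau$ is an $n$-simplex of $X$. Let $c_\rho\ne0$, and let $\tau$ be an $n$-face of $\rho$. Both $\bar\tau$ and $\bar\rho$ contain vertices of $\rho$, so a geodesic of length at most $r$ joins them. Choose a path $p_{\rho\tau}$ from $\bar\tau$ to $\bar\rho$ in the dual graph, through simplices that meet this geodesic. For an $(n-1)$-simplex $e$ of $X$ define
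\begin{equation}\label{flow}
\Psi(e)=\sum_{\rho,\tau}c_\rho\,[\rho:\tau]\,(p_{\rho\tau}\cdot e)\;\partial\tau .
\end{equation}
If $p_{\rho\tau}$ crosses $e$, then all vertices of $\rho$ are within $R$ of $e$. So the sum is finite, and $\Psi(e)$ is an $(n-1)$-cycle of $K(e)$.

Extend $\Psi$ linearly. For an $n$-simplex $\sigma$ of $X$, formula~\eqref{path} gives
$$\Psi(\partial\sigma)=\sum_{\tau:\ \bar\tau=\sigma}\Big(\sum_\rho c_\rho[\rho:\tau]\Big)\partial\tau\;-\sum_{\rho:\ \bar\rho=\sigma}c_\rho\,\partial\partial\rho .$$
The last sum is zero. The sum in parentheses is the coefficient of $\tau$ in $\partial c=z$, which is $1$ if $\tau\subset X$ and $0$ otherwise. The only $n$-simplex $\tau\subset X$ with $\bar\tau=\sigma$ is $\sigma$. Therefore
\begin{equation}\label{balance}
\Psi(\partial\sigma)=\partial\sigma .
\end{equation}

{\em The map.} Each $K(s)$ is $(n-1)$-dimensional and $(n-2)$-connected, and $n\ge3$. By the Hurewicz theorem, $\pi_{n-1}(K(s))$ is the group of simplicial $(n-1)$-cycles of $K(s)$.

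Let $g$ be the inclusion on $X^{(n-2)}$. On an $(n-1)$-simplex $e$, let $g$ be the composite
$$e\to e\vee S^{n-1}\to K(e),$$
where the first map pinches off an interior ball, and the second is the inclusion on $e$ and represents $-\Psi(e)$ on the sphere. Then $g_\#e=e-\Psi(e)$. By~\eqref{balance}, the map $g:\partial\sigma\to K(\sigma)$ represents the cycle $\partial\sigma-\Psi(\partial\sigma)=0$. It thus extends to a map $\sigma\to K(\sigma)$. This defines $g$ on $X$.

If $x\in\sigma$ and $x'\in\sigma'$ have the same image, then $K(\sigma)$ and $K(\sigma')$ share a vertex. Hence $d(x,x')\le2R+2\epsilon=4r+4\epsilon$.
\end{proof}

\noindent REMARK. The proof makes no use of the group action. It applies to any connected complete oriented Riemannian manifold of dimension $n\ge3$, triangulated with mesh at most $\epsilon$.

\section{The criterion for a manifold to be md-small}

The equivalence of conditions 1--4 below is~\cite[Theorem 5.4]{Dr3}.

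\begin{thm}\label{main}
Let $M$ be a closed oriented $n$-manifold, $f:M\to B\pi$ its classifying map, and $\Wi f:\Wi M\to E\pi$ a lift. The following conditions are equivalent:

1. $\dim_{mc}\Wi M<n$;

2. $\Wi f_*[\Wi M]=0$ in $H_n^{lf}(E\pi;\Z)$;

3. $ec_*^\pi f_*[M]=0$;

4. $ec_M^*f^*(\beta^n)=0$;

5. the fundamental cycle of $\Wi M$ has a filling.
\end{thm}
\begin{proof}
Conditions 2--5 are equivalent by~\eqref{transfer} and Propositions~\ref{rips} and~\ref{beta}. Propositions~\ref{cover} and~\ref{fill} give $1\Rightarrow5$, and Theorem~\ref{key} gives $5\Rightarrow1$ for $n\ge3$.

If $n\le2$, then $M$ is $S^2$ or is aspherical. In the first case 1 holds, since $\Wi M$ is bounded. In the second case 2 fails, since we may take $E\pi=\Wi M$, which has no $(n+1)$-cells. So $2\Rightarrow1$ in both cases.
\end{proof}

\section{Manifolds that separate the two dimensions}

We recall that $\pi$ is {\em geometrically finite} if $B\pi$ can be chosen finite. Such a group is torsion free. By the theorem of Bieri and Eckmann~\cite[VIII.10.1]{Br}, it is a {\em duality group} exactly when $H^i(\pi;\Z\pi)=0$ for $i\ne cd(\pi)$ and the {\em dualizing module} $D=H^{cd(\pi)}(\pi;\Z\pi)$ is torsion free.

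\begin{thm}[{cf.\ \cite[Theorem 6.3]{Dr3}}]\label{appl}
Let $M$ be a closed oriented rationally essential $n$-manifold. Suppose that $\pi=\pi_1(M)$ is a geometrically finite amenable duality group with $cd(\pi)>n$. If $cd(\pi)=n+1$, suppose also that $D$ is free abelian. Then
$$\dim_{mc}\Wi M<\dim_{MC}\Wi M=n.$$
\end{thm}
\begin{proof}
We first show that $M$ is md-small, by the computation used in~\cite{Dr3}. Take $B\pi$ finite. The infinite chains on $E\pi$ form the $\Z$-dual of the complex of finitely supported cochains. The latter is a complex of free abelian groups with cohomology $H^*(\pi;\Z\pi)$~\cite[VIII.7.5]{Br}. Since $H^n(\pi;\Z\pi)=0$, the universal coefficient theorem gives
\begin{equation}\label{ext}
H_n^{lf}(E\pi;\Z)\cong\Ext(H^{n+1}(\pi;\Z\pi),\Z)=0 .
\end{equation}
So $\dim_{mc}\Wi M<n$ by Theorem~\ref{main}.

The equality $\dim_{MC}\Wi M=n$ is due to Dranishnikov~\cite{Dr2}. We derive it from Proposition~\ref{fill} by averaging, an idea found in~\cite{BW} and in Marcinkowski's argument in~\cite[\S6]{Dr3}. Suppose that $\dim_{MC}\Wi M<n$. Then there is a filling $c$ with bounded coefficients. Let $m$ be a right-invariant mean on $\pi$, and for each oriented simplex $\rho$ put
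$$\hat c_\rho=m(\gamma\mapsto c_{\gamma\rho}).$$
The real chain $\hat c$ is invariant and has the same diameter bound as $c$, so it is supported on finitely many orbits. Also $\partial\hat c=z$, because $z$ is invariant and each coefficient of a boundary is a finite sum.

Being torsion free, $\pi$ acts freely on the simplices of $\Delta$. Thus $\Delta/\pi$ is a model for $B\pi$, and the inclusion $M\subset\Delta/\pi$ is a classifying map. The chain $\hat c$ descends to a finite real chain that bounds the fundamental cycle of $M$. Hence $f_*[M]$ vanishes over $\R$, and so over $\Q$, a contradiction.
\end{proof}

\noindent REMARK. The statement in~\cite{Dr3} has no freeness hypothesis. Its proof uses the freeness of $D$ and refers for it to~\cite[VIII.10.1]{Br}, but that theorem gives only that $D$ is torsion free. By~\eqref{ext} the difference matters only when $cd(\pi)=n+1$. We do not know whether the hypothesis can be removed in that case, and we know no duality group for which it fails. It holds for Poincar\'e duality groups, where $D\cong\Z$. It also holds for all geometrically finite elementary amenable groups. Indeed, these have constructible soluble subgroups of finite index, whose dualizing modules are free abelian by a theorem of Baumslag and Bieri (see~\cite{BK}), and $H^*(\pi;\Z\pi)$ is unchanged on passing to a subgroup of finite index.

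\medskip
\noindent EXAMPLE. The examples of~\cite{Dr3} have $\pi=\Z^k$. For $k>n\ge4$, take the connected sum of $T^n$ with $k-n$ copies of $S^1\times S^{n-1}$, and kill the commutators of the $k$ generators by surgery on circles. The result $M$ has fundamental group $\Z^k$, and $f_*[M]$ is the class of a coordinate subtorus $T^n\subset T^k$. Theorem~\ref{appl} gives $\dim_{mc}\Wi M<\dim_{MC}\Wi M=n$.

\end{document}
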